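# Family-wise Error Rate Control with E-values at the Price of the Actual Dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Closed tests built from averages of e-values control the family-wise error rate (FWER) under arbitrary dependence. They pay the Bonferroni factor $n$ whatever the dependence is, and no other function of the current e-values avoids it. We show that this price can be removed when the e-values are test supermartingales observed over time, with no assumption on their joint law. We give a polynomial-time step-down procedure that replaces $n$ by an observed effective number of tests and retains finite-sample always-valid and post-hoc FWER control. For i.i.d. streams its penalty converges to the smallest one available to an oracle that knows the dependence, even when $n$ grows exponentially in a power of the sample size. For bounded means we characterize the asymptotically attainable fixed-sample rules: they are exactly those dominated by a monotone closed test that is valid under the actual covariance. We also match the oracle group-sequential Westfall–Young procedure in high dimensions. All of these results rest on one pathwise inequality.

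## 1 Introduction and Preliminaries

### 1.1 Family-wise error rate and closed testing

Let $H_1,\dots,H_n$ be null hypotheses and let $\mathcal H_0\subset[n]$ index the true ones. The FWER is the probability of rejecting some member of $\mathcal H_0$. A closed test (Marcus et al., 1976) has a level-$\alpha$ local test for each intersection $H_I=\bigcap_{i\in I}H_i$. It rejects $H_i$ when every $H_I$ with $I\ni i$ is rejected, and its FWER is at most $\alpha$.

The power of a closed test depends on how much its local tests know about dependence. Holm's procedure uses no such knowledge. The procedures of Hochberg and Hommel need positive dependence, while Dunnett's procedure and the parametric graphical tests of Bretz et al. (2011) need the correlation matrix. The max-T procedure (Westfall and Young, 1993; Romano and Wolf, 2005) learns the dependence by resampling, under assumptions on the joint law.

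### 1.2 E-values and the price of arbitrary dependence

We observe nonnegative variables $X_{it}$ adapted to a filtration $(\mathcal F_t)$. The only assumption used for validity is

$$\mathbb E[X_{it}\mid\mathcal F_{t-1}]\le1\quad\text{for all }t\ge 1\text{ and all }i\in\mathcal H_0. \tag{1.1}$$

Thus $e_{it}=\prod_{s\le t}X_{is}$ is a test supermartingale when $H_i$ is true. The dependence between streams may be arbitrary and may react to the past.

Hartog and Lei (2025) close the weighted averages $\sum_{i\in I}w_i(I)e_{it}$ and obtain the e-Holm and e-graphical procedures. They prove that the adjusted e-values $e^*_{it}$ satisfy

$$\mathbb P\Big(\sup_t\max_{i\in\mathcal H_0}e^*_{it}\ge\frac1\alpha\Big)\le\alpha,\qquad \mathbb E\bigg[\frac{\mathbf 1\{\max_{i\in\mathcal H_0}e^*_{i\tau}\ge1/\hat\alpha\}}{\hat\alpha}\bigg]\le1 \tag{1.2}$$

for every stopping time $\tau$ and data-dependent level $\hat\alpha$. They also note that good p-value procedures can be much more powerful, and they leave thresholds that use a known covariance for future work.

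There is a real obstacle. If the other e-values are small, e-Holm needs $e_{it}\approx n/\alpha$, even when those other streams are copies of one another. Weighted averages, possibly including the constant 1, are the only admissible mergers of arbitrarily dependent e-values (Vovk and Wang, 2021; Wang, 2025). De Heide (2026) proves the same for pointwise mergers of e-processes and leaves history-dependent mergers open.

### 1.3 Our contribution: dependence-adaptive closed testing

We show that the history removes the obstacle. Let $T$ be a planned horizon.

1. **The optimal multiplicity penalty** (Section 3). The e-Max procedure satisfies (1.2) under (1.1) alone. For i.i.d. streams with $\log n=o(T^{1/14})$, its penalty is asymptotic to the oracle's effective number of tests, simultaneously for all subsets of hypotheses. That number cannot be improved.

2. **A characterization of attainable power** (Section 4). For bounded means and fixed $n$, a rule can be matched by procedures valid under all dependence if and only if it is dominated by a monotone closed test valid under the actual covariance. The group-sequential max-T procedure can be matched when $\log n=o(T^{1/21})$.

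3. **A closed-form rule** (Section 5). For streams with a common factor, a simple transformation of the inputs lets the algorithms of Hartog and Lei pay $n^{1/p}$ instead of $n$, for a chosen $p\ge1$, at a cost that depends on how much the streams disagree.

Several recent papers are close to ours. Tavyrikov et al. (2026) show that a common filtration lowers the worst-case correction for Simes' test. They also show that monotone tests valid under independence need no correction if the increments are conditionally independent. Dubey and Huo (2026) improve on e-Holm for independent streams. The preprint *Multivariate Betting* (2026) uses the covariance to reject a global null faster. Our procedures control the FWER strongly and pay for the dependence that actually occurs, without assuming it.

In the resampling literature, Chernozhukov et al. (2013) prove asymptotic validity of max-T for independent observations, and Arlot et al. (2010) give finite-sample procedures for i.i.d. Gaussian or symmetric data. Martingale Gaussian approximations (Belloni and Oliveira, 2018; Su and Sun, 2026) involve the predictable covariance, which (1.1) leaves unrestricted and unobserved.

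The method borrows known ideas. Trading toward a Gaussian conditional expectation goes back to option hedging (Mykland, 2000) and the game-theoretic central limit theorem (Shafer and Vovk, 2001). Koning and van Meer (2025) use conditional expectations to sequentialize tests, and Martinez-Taboada and Ramdas (2026) obtain Gaussian-efficient betting for one bounded mean. Our bets are functionally generated portfolios (Fernholz, 2002). The passage from pathwise to probabilistic inequalities follows Rakhlin and Sridharan (2017). The new ingredient is an observable bound on the hedging error that is monotone in the set of hypotheses and grows only polylogarithmically with its size. This bound makes closure possible.

## 2 Theory of closed testing with rebalanced bets

### 2.1 Payoffs and the certificate

For an array $A$, let $\|A\|$ be its largest absolute entry and $\|A\|_1$ the sum of its absolute entries. Write $G_\Sigma\sim N(0,\Sigma)$. Fix $p\ge1$ and put $\beta=3p$.

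A *payoff* is a positive, coordinatewise nondecreasing $C^4$ function $f$ with $\|\nabla^lf\|_1\le\beta^lf$ for $l=1,2,3,4$.

**Lemma 2.1.**

(a) For $a\in\mathbb R^d$ let $\psi(x)=\sum_ie^{p(x_i-a_i)}$. Then $\psi^{1/p}$ and $\psi/(1+\psi)$ are payoffs.

(b) Every payoff satisfies $|\log\mathbb Ef(G_\Sigma)-\log\mathbb Ef(G_{\Sigma'})|\le\frac12\beta^2\|\Sigma-\Sigma'\|$.

Put $r_{it}=X_{it}-1$ and $R_{it}=\sum_{s\le t}r_{is}$. Split the horizon $T=mb$ into $m$ blocks of length $b$, and let $k(t)=\lceil t/b\rceil$.

Given a nonempty $S\subset[n]$ and $b\le t\le T$, keep only the coordinates in $S$ and the times $s\le t$. For each block $k\le k(t)$ define

$$C_k=\sum_{s\in\text{block }k}r_sr_s^\top,\qquad q_k=\sum_{s\in\text{block }k}\|r_s\|^2,\qquad \omega_k=\max_{s\in\text{block }k}\|R_s-R_{(k-1)b}\|.$$

The first block provides the covariance forecast $\hat\Sigma=mC_1$. The *certificate* is

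$$\Delta_t(S)=\beta\omega_1+\beta^2q_1+\sum_{k=2}^{k(t)}\Big\{\beta^2\|C_k-C_1\|+5\beta^3\omega_kq_k+\beta^4q_1^2\Big\}. \tag{2.1}$$

We set $\Delta_t(S)=\infty$ if $\beta\|r_s\|>1/2$ for some $s\le t$. The certificate is observed at time $t$ and is nondecreasing in $S$. It is small when the increments are small and the forecast has held up.

### 2.2 A pathwise replication inequality

Fix a set $I$ and analysis times $b\le t_1\le\dots\le t_J=T$ that are multiples of $b$. Let $f$ be a payoff on $(\mathbb R^I)^J$, which may depend on the first block. We construct bets on the streams in $I$ that track $f(R_{t_1},\dots,R_{t_J})$.

Let $B$ be an auxiliary Brownian motion with covariance $C_1$ per unit time. For $u\in[k-1,k]$ define, averaging over $B$ only,

$$\Phi_{k,u}(x)=\mathbb E_Bf(\xi_1,\dots,\xi_J),\qquad \xi_j=\begin{cases}R_{t_j},&t_j\le(k-1)b,\\ x+B(t_j/b-u),&\text{otherwise.}\end{cases}$$

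Write $\Phi_k=\Phi_{k,k}$. The *price* of $f$ is $V_0=\Phi_{1,0}(0)$, its expectation under the Gaussian forecast. Its *value* at time $t\ge b$ is $V_t=\Phi_{k(t)}(R_t)$. In particular, $V_T=f(R_{t_1},\dots,R_{t_J})$.

The bets and the resulting wealth are

$$\pi_s=\nabla\log\Phi_{k(s)}(R_{s-1}),\qquad W_{I,t}=\prod_{b<s\le t\wedge T}\big(1+\langle\pi_s,r_s\rangle\big).$$

**Lemma 2.2.** On every path, for every $b\le t\le T$ with $\Delta_t(I)<\infty$,

$$W_{I,t}\ge e^{-\Delta_t(I)}\,V_t/V_0.$$

If the factors $1+\langle\pi_s,r_s\rangle$ are always nonnegative, then $W_{I,t}$ is a test supermartingale under $H_I$.

The forecast need not be correct for this to hold. Moreover, $W_{I,t}$ never has to be computed, since the lemma bounds it below by observable quantities.

### 2.3 The size of the certificate

The next condition is used only to study power. The dimension and the law may change with $T$. Put $L=\log(nT)$.

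**Condition A.** The vectors $y_t=(\log X_{it})_{i\le n}$ are i.i.d. over $t$. For a fixed constant $K$ and all $i$,

$$\mathbb E\exp(Ty_{it}^2/K^2)\le2,\qquad|\mathbb Ey_{it}|\le KL/T.$$

The tuning is $p=T^{1/14}$ and $b\asymp p^5$, and $\log n=o(T^{1/14})$. Write $\Sigma=T\operatorname{Cov}(y_1)$.

This covers Gaussian likelihood ratios and bets on bounded means, tuned to the horizon, with any covariance matrix. Below, $\lesssim$ hides constants that do not depend on $n$, $T$ or $S$.

**Lemma 2.3.** Under Condition A, with probability tending to one,

$$\max_{b\le t\le T}\Delta_t([n])+p^2\|\hat\Sigma-\Sigma\|\lesssim\sqrt{L/p}\to0.$$

## 3 E-Max

### 3.1 The effective number of tests

For a covariance matrix $\Sigma$, define

$$\theta_S(\Sigma)=\mathbb E\max_{i\in S}\exp\big(G_{\Sigma,i}-\Sigma_{ii}/2\big).$$

It lies between $1$ and $|S|$, is nondecreasing in $S$, and does not change when a stream is duplicated. It is known as the Wills functional (Vitale, 1996) and as the Hüsler–Reiss extremal coefficient. Our penalty is

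$$N_t(S)=|S|^{1/p}\,\theta_S(\hat\Sigma)\,e^{2\Delta_t(S)}.$$

At a time $b\le t\le T$, sort the e-values as $e_{(1),t}\ge\dots\ge e_{(n),t}$. Let $S_l$ contain the hypotheses of ranks $l,\dots,n$. The *e-Max* adjusted e-values are

$$e^*_{(j),t}=\min_{l\le j}\frac{e_{(l),t}}{N_t(S_l)}. \tag{3.1}$$

They are set to zero before time $b$ and frozen after time $T$. This is Holm's step-down rule with $N_t(S_l)$ in place of $|S_l|$.

**Theorem 3.1.** For every nonempty $I$ there is a process $W_{I,t}$, a test supermartingale under $H_I$, such that on every path

$$\max_{i\in I}e_{it}\,/\,N_t(I)\le W_{I,t},\qquad b\le t\le T.$$

Consequently e-Max satisfies both guarantees in (1.2), for all $n,T,b,p$ and every law obeying (1.1).

**Remark 3.2 (Computation).** The $n$ certificates in (3.1) take polynomial time, and Monte Carlo evaluation of $\theta_S$ costs no validity.

Let $\Gamma_1<\Gamma_2<\cdots$ be the arrival times of a unit Poisson process. Let $G^{(j)}$ be i.i.d. $N(0,\hat\Sigma)$, and put $U_i=\min_j\Gamma_j\exp(\hat\Sigma_{ii}/2-G_i^{(j)})$. By the marking theorem, $\min_{i\in S}U_i$ is exponential with mean $1/\theta_S(\hat\Sigma)$.

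Replace $1/\theta_S(\hat\Sigma)$ by the average of this minimum over $M$ independent copies of $U$, drawn at time $b$. The average is monotone in $S$ and multiplies $W_{I,t}$ by a factor of conditional mean one, so (1.2) still holds exactly. Each copy can be sampled exactly from $n$ Gaussian vectors on average (Dombry et al., 2016). If $M/n\to\infty$, a Chernoff bound makes the relative error vanish for all $2^n$ sets at once.

**Remark 3.3.** Any fixed convex combination of (3.1) with the adjusted e-values of an e-graphical procedure also satisfies (1.2), because the dominating supermartingales can be averaged. Equal weights lose at most a factor of two against either procedure.

### 3.2 Optimality and comparison with e-Holm

**Theorem 3.4.**

(a) Under Condition A, with probability tending to one,

$$\max_{S\ne\emptyset}\ \max_{b\le t\le T}\Big|\log\frac{N_t(S)}{\theta_S(\Sigma)}\Big|\lesssim\sqrt{L/p}\to0.$$

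(b) Let $y_t$ be i.i.d. $N(-\operatorname{diag}(\Sigma)/(2T),\Sigma/T)$, so that all nulls are true, and let $\max_i\Sigma_{ii}\le v$. Let $\tilde e_i\ge0$ be any adjusted e-values, possibly computed with knowledge of $\Sigma$, such that $\mathbb E\max_i\tilde e_i\le1$. Then for every $\varepsilon>0$,

$$\mathbb P\Big(\max_i\tilde e_i<(1+\varepsilon)\frac{\max_ie_{iT}}{\theta_{[n]}(\Sigma)}\Big)\ge e^{-2v}\Big(\frac{\varepsilon}{1+\varepsilon}\Big)^2.$$

The requirement in (b) is post-hoc validity over all levels $\hat\alpha>0$. So even an oracle cannot lower the penalty by a constant factor, and e-Max attains the oracle's penalty without knowing $\Sigma$.

To see the size of the gain, take Gaussian likelihood ratios $e_{iT}=\exp(\sqrt vZ_i-v/2)$, where $Z_i$ is the usual $z$-statistic. Tune them as for a single test, with $v=2\log(1/\alpha)$. Gaussian concentration gives $\log\theta_S\le\sqrt v\,\mathbb E_0\max_{i\in S}Z_i$, where $\mathbb E_0$ is the null expectation. The e-Max threshold for $Z_i$ is therefore at most

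$$\mathbb E_0\max_{j\in S}Z_j+\sqrt{2\log(1/\alpha)}+o(1).$$

When the other e-values are small, e-Holm has $\log|S|/\sqrt v$ in place of the first term. That term is at most $\sqrt{2\log|S|}$ for every correlation matrix, and it is bounded when the correlation matrix has bounded rank.

## 4 Matching Gaussian procedures at a fixed level

We now show that, for bounded data and a fixed $\alpha$, the loss from Markov's inequality also disappears.

Let $Y_t\in[-1,1]^n$, and let $H_i$ state that $\mathbb E[Y_{it}\mid\mathcal F_{t-1}]\le0$ for all $t$. Call a procedure *valid* if its FWER is at most $\alpha$ under every law of the sequence $(Y_t)$.

Put $X_{it}=1+Y_{it}/\sqrt T$ and $Z=R_T=T^{-1/2}\sum_tY_t$. We use the tuning of Condition A and set $\eta=\min\{(L/p)^{1/4},1/2\}$. We take $T$ large enough that $6p\le\sqrt T$. Then $|\langle\pi_s,r_s\rangle|\le1/2$, so every payoff yields a test supermartingale.

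### 4.1 Which procedures are attainable

Fix $n$ and $\alpha\in(0,1)$. A *monotone local test* rejects $H_I$ when $h_I(Z_I,\Sigma_I)\ge0$. Here $h_I$ is jointly continuous for positive definite $\Sigma_I$, nondecreasing in each coordinate of $z$, and strictly increasing in the direction $\mathbf 1=(1,\dots,1)$.

A family of such tests is *calibrated at* $\Sigma$ if $\mathbb P(h_I(G_{\Sigma,I},\Sigma_I)\ge0)\le\alpha$ for every $I$. A *local model* has i.i.d. $Y_t$ with mean $\mu/\sqrt T$ and covariance tending to a positive definite $\Sigma$.

**Theorem 4.1.**

(a) For every family of monotone local tests there is a sequence of valid e-value-based closed tests with the following property. In every local model at whose $\Sigma$ the family is calibrated, with probability tending to one, they reject every hypothesis that the closure of the family rejects.

(b) Conversely, let $Q$ be a law on $[-1,1]^n$ with mean zero and positive definite covariance $\Sigma$. Let $D_1,\dots,D_n\subset\mathbb R^n$ be open. Suppose a sequence of valid procedures satisfies, under i.i.d. sampling from $Q$,

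$$\mathbb P(Z\in D_i,\ H_i\text{ is not rejected})\to0\quad\text{for each }i.$$

Then there is a family of monotone local tests, calibrated at $\Sigma$, whose closure rejects $H_i$ whenever $Z\in D_i$.

Part (a) applies to the procedures of Hochberg, Hommel and Dunnett, to the closure of Fisher's test, and to parametric graphical tests. Each has a counterpart that is valid in finite samples under all dependence, and that asymptotically loses nothing at any covariance where the original local tests are valid. By part (b), validity under arbitrary dependence forces monotonicity, and by part (a) it forces nothing more.

### 4.2 Group-sequential max-T in high dimensions

Let $\alpha\le1/2$. Fix fractions $0<\tau_1<\dots<\tau_J=1$ and a boundary shape $a_1,\dots,a_J>0$, such as Pocock's or O'Brien and Fleming's. Put $t_j=b\lceil\tau_jm\rceil$.

An oracle knows $\Sigma=\operatorname{Cov}(Y_1)$ and $\sigma_i^2=\Sigma_{ii}$. For a Brownian motion $B^\Sigma$ with covariance $\Sigma$, it computes the upper $\alpha$-quantile $c_S(\alpha)$ of

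$$M_S=\max_{i\in S,\,j\le J}\frac{B^\Sigma_i(t_j/T)}{a_j\sigma_i}.$$

At look $j$, let $S$ be the unrejected set. The oracle rejects each $i\in S$ with $R_{it_l}\ge c_S(\alpha)a_l\sigma_i$ for some $l\le j$. It then updates $S$ and repeats until nothing changes.

Our procedure uses $\hat\sigma_i^2=\hat\Sigma_{ii}$ and the payoffs

$$f_{S,c}=\frac{\psi}{1+\psi},\qquad\psi(x)=\sum_{i\in S}\sum_{j\le J}e^{p(x_{ij}-ca_j\hat\sigma_i)}.$$

Let $\hat c_S$ be the smallest $c\ge0$ for which $f_{S,c}$ has price at most $\alpha e^{-2\eta}$, or $\infty$ if there is none. We run the same step-down loop with the rule

$$\text{reject }i\in S\ \text{ if }\ \hat c_S<\infty,\ \ \Delta_{t_j}(S)\le\eta,\ \text{ and }\ R_{it_l}\ge\hat c_Sa_l\hat\sigma_i+\frac{\log(1/\eta)}p\ \text{ for some }l\le j. \tag{4.1}$$

Like the oracle, it evaluates at most $n$ Gaussian critical values.

**Theorem 4.2.** The procedure (4.1) is valid. Suppose further that the $Y_t$ are i.i.d., with $|\mathbb EY_{it}|\le KL/\sqrt T$ and $\sigma_i^2\ge1/K$, and that $\log n=o(T^{1/21})$. Then for every fixed $\alpha'\in(0,\alpha)$, with probability tending to one, its rejection set at every look contains that of the oracle run at level $\alpha'$.

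No condition is placed on the correlations. Two-sided hypotheses are covered by including both $Y_i$ and $-Y_i$.

**Remark 4.3 (The ordinary bootstrap is not valid).** Let $n=2^d$ and split time into $d$ equal phases. Let $\zeta_t$ be independent random signs, and start with the active set $[n]$.

In each phase, half of the active streams receive $\zeta_t$ and all other streams receive $-\zeta_t$. A half with nonnegative phase total becomes the next active set. Every null is true, because the assignment is predictable.

The last active stream has $Z_i\ge\sqrt{d/2}-O_P(1)$ by Khintchine's inequality. Only $d+1$ distinct streams occur, so the Gaussian multiplier bootstrap has critical value at most $\sqrt{2\log((d+1)/\alpha)}$. Its FWER tends to one as $d\to\infty$, however long the phases are. Thus even the full-sample covariance cannot simply be plugged in.

## 5 A closed-form e-graphical approach for a common factor

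When the streams share one dominant factor, neither blocks nor a horizon are needed. Fix $p>1$. Let $\nu_t\ge0$ be any adapted reference process with $X_{it}\ge(1-1/p)\nu_t$ for all $i$. A natural choice is

$$\nu_t=\min\Big\{\frac1n\sum_iX_{it},\ \frac p{p-1}\min_iX_{it}\Big\}.$$

The reference may use the current observation and the non-null streams. Define

$$u_{it}=\prod_{s\le t}\big\{\nu_s^p+p\nu_s^{p-1}(X_{is}-\nu_s)\big\}.$$

These products are related to the Prod algorithm of Cesa-Bianchi et al. (2007).

**Theorem 5.1.** For any nonnegative weights with $\sum_{i\in I}w_i(I)\le1$, the process $\big(\sum_{i\in I}w_i(I)u_{it}\big)^{1/p}$ is bounded by a test supermartingale under $H_I$. Hence, if any e-graphical procedure is applied to the inputs $u_{it}$, the $p$-th roots of its adjusted values satisfy (1.2).

The e-Holm, e-Fallback and e-DAG algorithms of Hartog and Lei therefore apply unchanged, run at level $\alpha^p$.

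For example, take Gaussian likelihood ratios with common correlation $\rho\in(0,1)$, with $n$ and $p$ fixed and $T\to\infty$. A second-order expansion gives

$$p^{-1}\log u_{iT}=\log e_{iT}-\tfrac12(p-1)(1-\rho)(1-1/n)v+o_P(1).$$

Suppose $\rho\log n>(1-\rho)\log(1/\alpha)$. Choose $v=2\log(1/\alpha)/\rho$ and $p^2v=2\log n/(1-\rho)$. Then $u_{iT}\ge n\alpha^{-p}$, which guarantees rejection by e-Holm, holds in the limit once

$$Z_i>\sqrt{2\rho\log(1/\alpha)}+\sqrt{2(1-\rho)\log n}.$$

For $n=1000$, $\rho=0.9$ and $\alpha=0.05$, this threshold is $3.50$. The best-tuned likelihood ratio reaches $n/\alpha$ only at $4.45$, and fixed-sample Bonferroni needs $3.89$.

## 6 Conclusion and discussion

With sequential data, validity under arbitrary dependence does not require paying for the worst dependence. E-value-based closed tests can keep their finite-sample guarantees and asymptotically match procedures that know the covariance.

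Three limitations remain.

- We use the supermartingale property (1.1), because the bets are rebalanced. We make no claim for general e-processes.
- The power theorems concern i.i.d. streams and a planned horizon. Several horizons can be averaged as in Remark 3.3.
- The constants and exponents in the certificate are crude, so (2.1) will be very conservative at moderate $T$. For small $n$ one can instead close the wealth processes $W_{I,t}$ themselves, and Section 5 needs no certificate. We have not studied finite-sample power by simulation.

## A Proofs

### A.1 Proofs of results in Section 2

**Proof of Lemma 2.1.** (a) Both functions are positive and nondecreasing. Each has the form $g(\psi)$ with $w^j|g^{(j)}(w)|\le j!\,g(w)$, and $\|\nabla^j\psi\|_1=p^j\psi$. By Faà di Bruno's formula,

$$\|\nabla^lg(\psi)\|_1\le p^lg(\psi)\sum_{\mathcal P}|\mathcal P|!,$$

where $\mathcal P$ ranges over the partitions of $[l]$. For $l=1,\dots,4$ the sum is $1,3,13,75$, which is at most $3^l$.

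(b) A payoff satisfies $f(x+h)\le e^{\beta\|h\|}f(x)$. This justifies differentiation under Gaussian expectations, here and below. For $\Sigma_s=\Sigma+s(\Sigma'-\Sigma)$,

$$\Big|\frac d{ds}\mathbb Ef(G_{\Sigma_s})\Big|=\tfrac12\big|\langle\Sigma'-\Sigma,\mathbb E\nabla^2f(G_{\Sigma_s})\rangle\big|\le\tfrac12\beta^2\|\Sigma'-\Sigma\|\,\mathbb Ef(G_{\Sigma_s}).$$

Divide by the expectation and integrate over $s\in[0,1]$. ∎

**Proof of Lemma 2.2.** Each $\Phi_{k,u}$ is a payoff, since $\|\nabla^l\Phi_{k,u}\|_1\le\mathbb E_B\|\nabla^lf\|_1\le\beta^l\Phi_{k,u}$. Also $\Phi_{k,u}(x)=\mathbb E_B\Phi_k(x+B(k-u))$, so

$$\partial_u\Phi_{k,u}=-\tfrac12\langle C_1,\nabla^2\Phi_{k,u}\rangle.$$

Fix $k$ and put $A_u=\nabla^2\Phi_{k,u}/\Phi_{k,u}$. The quotient rule and $\|C_1\|\le q_1$ give

$$\|A_u\|_1\le\beta^2,\qquad\|A_u(x)-A_u(x')\|_1\le2\beta^3\|x-x'\|,$$

$$\|\partial_uA_u\|_1\le\beta^4q_1,\qquad\|\nabla^3\log\Phi_k\|_1\le6\beta^3.$$

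Let $k\ge2$ and $x_0=R_{(k-1)b}$. By definition, $\Phi_{k,k-1}(x_0)=V_{(k-1)b}$. Integrating the heat equation over $u\in[k-1,k]$ gives

$$\log\frac{\Phi_k(x_0)}{V_{(k-1)b}}=-\frac12\int_{k-1}^k\langle C_1,A_u(x_0)\rangle\,du\le-\frac12\langle C_1,A_k(x_0)\rangle+\frac14\beta^4q_1^2. \tag{A.1}$$

Next take a time $s\le t$ in block $k$. Write $x=R_{s-1}$, $r=r_s$ and $a=\langle\pi_s,r\rangle$, so that $|a|\le\beta\|r\|\le1/2$. Since $\nabla^2\log\Phi_k(x)=A_k(x)-\pi_s\pi_s^\top$, Taylor's theorem gives

$$\log\frac{\Phi_k(x+r)}{\Phi_k(x)}\le a-\frac{a^2}2+\frac12r^\top A_k(x)r+\beta^3\|r\|^3.$$

For $|a|\le1/2$ we have $\log(1+a)\ge a-a^2/2-|a|^3$. Also $\|x-x_0\|\le\omega_k$ and $\|r\|\le2\omega_k$. Therefore

$$\log\frac{\Phi_k(x+r)}{\Phi_k(x)}-\log(1+a)\le\frac12r^\top A_k(x_0)r+5\beta^3\omega_k\|r\|^2. \tag{A.2}$$

Sum (A.2) over the times $s\le t$ in block $k$ and add (A.1). The increase of $\log(V/W_I)$ over this block is at most

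$$\tfrac12\langle A_k(x_0),C_k-C_1\rangle+5\beta^3\omega_kq_k+\tfrac14\beta^4q_1^2.$$

This is at most the $k$-th summand of (2.1).

In the first block $W_{I,b}=1$, and

$$\log\frac{V_b}{V_0}=\log\frac{\Phi_1(R_b)}{\Phi_1(0)}+\log\frac{\Phi_{1,1}(0)}{\Phi_{1,0}(0)}\le\beta\omega_1+\tfrac12\beta^2q_1.$$

Adding the blocks proves the inequality.

Finally, for $s>b$ the vector $\pi_s$ is bounded, nonnegative and $\mathcal F_{s-1}$-measurable. Under $H_I$, (1.1) gives $\mathbb E[1+\langle\pi_s,r_s\rangle\mid\mathcal F_{s-1}]\le1$. ∎

**Proof of Lemma 2.3.** Note that $m\asymp p^9$ and $L=o(p)$. We use the sub-Gaussian tail bound, Hoeffding's inequality and Bernstein's inequality, with union bounds over at most $n^2T$ events. With probability tending to one, the following hold for all times and blocks:

- $\|y_s\|\lesssim\sqrt{L/T}$;
- every partial sum of $y_s-\mathbb Ey_s$ within a block has norm $\lesssim\sqrt{L/m}$;
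- $\big\|\sum_{s\in\text{block }k}y_sy_s^\top-b\,\mathbb Ey_1y_1^\top\big\|\lesssim m^{-1}\sqrt{L/b}$.

On this event $r_s=y_s+O(L/T)$ entrywise, and $\beta\|r_s\|\le1/2$ for large $T$. Since $\|\mathbb Ey_s\|\lesssim L/T$, we get $q_k\lesssim L/m$ and $\omega_k\lesssim\sqrt{L/m}$.

Replacing $y_sy_s^\top$ by $r_sr_s^\top$ changes a block sum by $O(b(L/T)^{3/2})$. Also $b\|\mathbb Ey_1\|^2\lesssim L^2/(mT)$. Both quantities are $O(m^{-1}\sqrt{L/b})$. So every complete block satisfies

$$\|C_k-\Sigma/m\|\lesssim m^{-1}\sqrt{L/b}.$$

In particular, $p^2\|\hat\Sigma-\Sigma\|\lesssim\sqrt{L/p}$.

At most one block is incomplete, and for it $\|C_k-C_1\|\le q_k+q_1$. Hence

$$\Delta_t([n])\lesssim p\sqrt{\frac Lm}+\frac{p^2L}m+p^2\sqrt{\frac Lb}+\frac{p^3L^{3/2}}{\sqrt m}+\frac{p^4L^2}m\lesssim\sqrt{\frac Lp}.\qquad∎$$

### A.2 Proofs of results in Section 3

**Proof of Theorem 3.1.** Apply Lemma 2.2 with $J=1$ and

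$$f(x)=\Big(\sum_{i\in I}e^{p(x_i-\hat\Sigma_{ii}/2)}\Big)^{1/p}.$$

Since $f(x+a\mathbf 1)=e^af(x)$, the entries of $\pi_s$ sum to one. Each wealth factor is therefore $\langle\pi_s,X_s\rangle\ge0$, and $W_{I,t}$ is a test supermartingale under $H_I$. The price satisfies $V_0\le|I|^{1/p}\theta_I(\hat\Sigma)$.

The claimed inequality is trivial if $\Delta_t(I)=\infty$. Otherwise fix $i\in I$ and put $k=k(t)$. Keeping only the $i$-th term of $f$ gives

$$\log V_t\ge R_{it}-k(C_1)_{ii}/2.$$

The inequality $\log(1+r)\le r-r^2/2+r^3/3$ gives

$$\log e_{it}\le R_{it}-\frac k2(C_1)_{ii}+\frac12\sum_{l=2}^k\|C_l-C_1\|+\frac13\sum_{s\le t}\|r_s\|^3\le\log V_t+\Delta_t(I).$$

In the last step we used $\|r_s\|\le1/2$ in the first block and $\|r_s\|\le2\omega_l$ in block $l\ge2$. By Lemma 2.2,

$$e_{it}\le e^{2\Delta_t(I)}V_0W_{I,t}\le N_t(I)W_{I,t}.$$

Now let $l$ be the smallest rank of a true null at time $t$. Then $S_l\supset\mathcal H_0$, and $N_t$ is nondecreasing in its argument. Hence

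$$\max_{i\in\mathcal H_0}e^*_{it}\le e_{(l),t}/N_t(\mathcal H_0)\le W_{\mathcal H_0,t}.$$

Ville's inequality gives the first bound in (1.2). Optional stopping and $\mathbf 1\{w\ge1/\hat\alpha\}/\hat\alpha\le w$ give the second. ∎

**Proof of Theorem 3.4.** (a) Let $F_\Sigma(x)=\big(\sum_{i\in S}e^{p(x_i-\Sigma_{ii}/2)}\big)^{1/p}$. Then

$$\theta_S(\Sigma)\le\mathbb EF_\Sigma(G_\Sigma)\le n^{1/p}\theta_S(\Sigma),\qquad|\log F_\Sigma-\log F_{\hat\Sigma}|\le\tfrac12\|\hat\Sigma-\Sigma\|.$$

Lemma 2.1(b) now gives

$$|\log\theta_S(\hat\Sigma)-\log\theta_S(\Sigma)|\le(\log n)/p+\beta^2\|\hat\Sigma-\Sigma\|.$$

Apply Lemma 2.3 and $\Delta_t(S)\le\Delta_t([n])$.

(b) Put $M=\max_ie_{iT}/\theta_{[n]}(\Sigma)$, so that $\mathbb EM=1$. The variable $\log M$ is a $\sqrt v$-Lipschitz function of a standard Gaussian vector. By Gaussian concentration and Jensen's inequality,

$$\mathbb EM^2\le\exp(2\mathbb E\log M+2v)\le e^{2v}.$$

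Let $E$ be the event in the statement. By Cauchy–Schwarz,

$$1\ge\mathbb E\max_i\tilde e_i\ge(1+\varepsilon)\mathbb E[M\mathbf 1_{E^c}]\ge(1+\varepsilon)\big(1-e^v\sqrt{\mathbb P(E)}\big).$$

Rearranging finishes the proof. ∎

### A.3 Proofs of results in Section 4

The i.i.d. models of Section 4 satisfy Condition A. In them $T\operatorname{Cov}(y_1)=\operatorname{Cov}(Y_1)+O(T^{-1/2})$, so Lemma 2.3 holds with either matrix. In particular, $\max_t\Delta_t([n])\le\eta$ with probability tending to one.

**Proof of Theorem 4.1(a).** Fix $I$ and omit it from the notation. Put $\kappa=\sqrt{2n/\beta}$ and let $\xi$ be standard Gaussian in $\mathbb R^I$. For $a\ge0$ define

$$f_a(x)=\kappa+\mathbb P_\xi\big(h(x-a\mathbf 1+\kappa\xi,\hat\Sigma)\ge0\big).$$

This function is smooth and nondecreasing. Differentiating the Gaussian density bounds each partial derivative of order $l\le4$ by $\sqrt{l!}\,\kappa^{-l}\le(2/\kappa)^l$. When $\kappa\le1$,

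$$\|\nabla^lf_a\|_1\le(2n/\kappa)^l=\beta^l\kappa^l\le\beta^lf_a.$$

So $f_a$ is a payoff.

Let $\hat a$ be the smallest $a\ge0$ for which $f_a$ has price at most $\alpha e^{-\eta}$. Let $W_I$ be the wealth generated by $f_{\hat a}$. If $\kappa>1$, if $\hat\Sigma$ is singular, or if no such $a$ exists, take $W_I\equiv1$. Reject $H_I$ once $W_{I,t}\ge1/\alpha$. By Lemma 2.2 and Ville's inequality, the closure of these tests is valid.

Now consider a local model at whose $\Sigma$ the family is calibrated, and fix $\delta>0$. We claim that

$$\mathbb P\big(h(G_\Sigma-\delta\mathbf 1,\Sigma)\ge0\big)<\alpha. \tag{A.3}$$

This is clear if $h(\cdot,\Sigma)$ is everywhere negative. Otherwise it has a zero, because it is continuous and the test has size below one. The open set $\{z:h(z-\delta\mathbf 1,\Sigma)<0<h(z,\Sigma)\}$ is then nonempty. It has positive Gaussian measure, which proves (A.3).

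We have $\hat\Sigma\to\Sigma$ in probability, and $\kappa,\eta\to0$. By (A.3) and the portmanteau theorem, $\hat a\le\delta$ with probability tending to one.

Suppose that $\hat a\le\delta$ and $h(Z-2\delta\mathbf 1,\hat\Sigma)\ge0$. Monotonicity gives, for large $T$,

$$f_{\hat a}(Z)\ge\kappa+1-\mathbb P(\|\kappa\xi\|>\delta)\ge1.$$

If also $\Delta_T(I)\le\eta$, Lemma 2.2 gives $W_{I,T}\ge1/\alpha$.

Since $Z$ converges in law to $Z_\infty\sim N(\mu,\Sigma)$, it follows that

$$\limsup_T\mathbb P\big(h(Z,\Sigma)\ge0,\ W_{I,T}<1/\alpha\big)\le\mathbb P\big(h(Z_\infty-2\delta\mathbf 1,\Sigma)\le0\le h(Z_\infty,\Sigma)\big).$$

As $\delta\downarrow0$, the right side tends to $\mathbb P(h(Z_\infty,\Sigma)=0)$. This is zero, because the zero set meets each line parallel to $\mathbf 1$ at most once. A union bound over the finitely many sets $I$ completes the proof. ∎

**Proof of Theorem 4.1(b).** Fix $I$ and put $D=\bigcup_{i\in I}D_i$. Define

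$$U=\{z\in\mathbb R^I:z\ge z'_I\text{ for some }z'\in D\}.$$

This is an open upper set. We first show that $\mathbb P(G_{\Sigma,I}\in U)\le\alpha$.

Suppose not. Choose a compact subset of $\{z\in\mathbb R^n:z_I\in U\}$ whose $N(0,\Sigma)$ measure exceeds $\alpha$. Each of its points can be moved into $D$ by a shift that is nonpositive on $I$.

By compactness there are finitely many open balls $O_j$, shifts $v_j$ with $(v_j)_I\le0$, and a $\delta>0$ with two properties. The set $O=\bigcup_jO_j$ has measure above $\alpha$, and the closed $\delta$-neighborhood of each $O_j+v_j$ lies in $D$. Choose $\tau\in(0,1)$ so small that

$$\mathbb P(\sqrt{1-\tau}\,G_\Sigma\in O)-n\tau/\delta^2>\alpha.$$

Define a law $Q_T$ as follows. Draw the first $T_1=\lceil(1-\tau)T\rceil$ observations from $Q$. If $R_{T_1}\notin O$, continue with $Q$. Otherwise take the first $j$ with $R_{T_1}\in O_j$, and draw the remaining observations i.i.d. from

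$$(1+\langle u,y\rangle)\,Q(dy),\qquad u=\frac{\sqrt T}{T-T_1}\,\Sigma^{-1}v_j.$$

For large $T$ this is a probability law, with mean $\Sigma u$. All $H_i$ with $i\in I$ are true under $Q_T$.

Given $R_{T_1}\in O_j$, the increment $Z-R_{T_1}$ has mean $v_j$ and coordinate variances at most $\tau$. The central limit theorem and Chebyshev's inequality give $\liminf_TQ_T(Z\in D)>\alpha$.

Since $\|u\|=O(T^{-1/2})$, the likelihood ratio of $Q_T$ to $Q^{\otimes T}$ has second moment at most $(1+O(1/T))^T$, which is bounded. By Cauchy–Schwarz and the hypothesis,

$$Q_T(Z\in D,\text{ no }H_i\text{ with }i\in I\text{ is rejected})\to0.$$

So the FWER under $Q_T$ eventually exceeds $\alpha$, contradicting validity.

If $U$ is empty, take any monotone local test of level $\alpha$ for $H_I$. Otherwise put $h_I(z)=\sup\{a:z-a\mathbf 1\in U\}$. This function is finite, nondecreasing and 1-Lipschitz, and $h_I(z+a\mathbf 1)=h_I(z)+a$. We have $\{h_I>0\}=U$, and $\{h_I=0\}$ is a null set. The family is therefore calibrated at $\Sigma$. If $Z\in D_i$, then $h_I(Z_I)>0$ for every $I\ni i$. ∎

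**Proof of Theorem 4.2.** *Validity.* The payoff $f_{S,c}$ increases with $S$, so $\hat c_S$ is nondecreasing in $S$. Let $W$ be the wealth generated by $f_{\mathcal H_0,\hat c_{\mathcal H_0}}$, with $W\equiv1$ if $\hat c_{\mathcal H_0}=\infty$.

Consider the first step at which a true null is rejected, say at look $j$. The unrejected set $S$ contains $\mathcal H_0$ at that step. Thus $\Delta_{t_j}(\mathcal H_0)\le\eta$ and $\hat c_{\mathcal H_0}\le\hat c_S<\infty$.

By (4.1), one already observed term of the sum $\psi$ for $\mathcal H_0$ is at least $1/\eta$. Hence $V_{t_j}\ge1/(1+\eta)\ge e^{-\eta}$. Lemma 2.2 gives

$$W_{t_j}\ge e^{-2\eta}/(\alpha e^{-2\eta})=1/\alpha.$$

By Ville's inequality this has probability at most $\alpha$.

*Power.* We use Nazarov's inequality (Chernozhukov et al., 2017). If $M$ is the maximum of $d$ centered jointly Gaussian variables with variances at least $s^2$, then

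$$\mathbb P(c<M\le c+\delta)\le\delta\big(\sqrt{2\log d}+2\big)/s\quad\text{for all }c\in\mathbb R,\ \delta>0.$$

Write $c'=c_S(\alpha')$. The inequality provides a $\delta\asymp L^{-1/2}$, independent of $S$, with

$$\mathbb P(M_S\ge c'-3\delta)\le(\alpha+\alpha')/2.$$

The right side is below $1/2$, so $c'>3\delta$. A union bound gives $c'\lesssim\sqrt L$. The condition on $n$ gives $L/p=o(\delta)$.

Work on the event of Lemma 2.3 and put $c=c'-\delta$. Since $|\hat\sigma_i/\sigma_i-1|\lesssim\sqrt{L/b}$, for large $T$ we have

$$(c'-\tfrac32\delta)\sigma_i\le c\hat\sigma_i\le(c'-\tfrac12\delta)\sigma_i\quad\text{for all }i. \tag{A.4}$$

Evaluate $f_{S,c}$ at $(B^\Sigma(t_j/T))_{j\le J}$. On $\{M_S<c'-3\delta\}$, (A.4) bounds it by

$$nJ\exp\big(-p\delta\min_{i,j}a_j\sigma_i\big)=o(1).$$

Elsewhere it is at most one. Its expectation is therefore at most $(\alpha+\alpha')/2+o(1)$.

Replacing $\Sigma$ by $\hat\Sigma$ changes each covariance of this Gaussian vector by at most $\|\hat\Sigma-\Sigma\|$. By Lemmas 2.1(b) and 2.3, the price of $f_{S,c}$ is at most $(\alpha+\alpha')/2+o(1)$, uniformly in $S$. This is below $\alpha e^{-2\eta}$ for large $T$, so $\hat c_S\le c$.

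Finally, $\log(1/\eta)/p\le L/p=o(\delta)$. By (A.4),

$$\hat c_Sa_l\hat\sigma_i+\log(1/\eta)/p\le c_S(\alpha')a_l\sigma_i\quad\text{for all }S,i,l.$$

All certificates are at most $\eta$ on the same event. Our thresholds are thus no larger than the oracle's, and both families are nondecreasing in $S$. Induction over the oracle's steps proves the containment at every look. ∎

### A.4 Proof of the result in Section 5

**Proof of Theorem 5.1.** Let $\ell_t(x)=\nu_t^p+p\nu_t^{p-1}(x-\nu_t)$, the tangent to $x^p$ at $\nu_t$. Then $\ell_t(x)\le x^p$ for $x\ge0$. The condition on $\nu_t$ gives $\ell_t(X_{it})\ge0$.

Put $U_t=\sum_{i\in I}w_i(I)u_{it}$ and $\pi_{it}=w_i(I)u_{i,t-1}/U_{t-1}$, with uniform $\pi_t$ if $U_{t-1}=0$. Since $\ell_t$ is affine,

$$U_t=U_{t-1}\,\ell_t(\langle\pi_t,X_t\rangle)\le U_{t-1}\langle\pi_t,X_t\rangle^p.$$

As $U_0\le1$, we obtain $U_t^{1/p}\le\prod_{s\le t}\langle\pi_s,X_s\rangle$. Each $\pi_s$ is a predictable probability vector on $I$, so the product is a test supermartingale under $H_I$.

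The $p$-th root of the adjusted value of any true null is at most $U_t^{1/p}$ for $I=\mathcal H_0$. Thus (1.2) follows as in Theorem 3.1. ∎
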